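# Exact limits of stationary superfluid flow past dissipative impurities

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the stationary states available to a one-dimensional condensate, with sound speed $c$, that flows at velocity $v$ past a dissipative point contact of strength $\sigma$. Within the Gross–Pitaevskii description we prove that for $0<v\le c$ no stationary state can be reached above

$$\sigma_c=c\,\frac{4\,(1-\sqrt{v/c})^2}{6-4\sqrt{v/c}+v/c}.$$

Up to this value there is exactly one candidate, which we give in closed form. Its loss rate grows monotonically with $\sigma$, so a contact moving at subsonic speed has no stationary Zeno regime. We also solve the supersonic case, where a stationary Zeno branch extends to arbitrarily strong dissipation precisely when $v\ge2c$. For two contacts in a gas at rest we derive an exact current-divider law and a sharp bound on the current between them.

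## 1 Introduction

Controlling currents is a central task of transport experiments with ultracold atoms [1]. Local dissipation offers one way to do it. A narrow absorber draws a superflow from the surrounding condensate, and strong absorption suppresses this flow again through the macroscopic Zeno effect [2–4]. For a point absorber in a gas at rest, the stationary flows are known [2,5–7], and Sels and Demler located the Zeno transition at $\sigma=2c/3$ [5].

Will, Marino, Ott and Fleischhauer showed that a noisy contact acts on the coherent field like such an absorber, and they extended the problem to a moving gas and to two contacts [8]. Their simulations display a linear-response regime, a Zeno regime with a grey soliton at the contact, and a non-stationary regime of soliton emission. They estimated the first boundary with an approximate balance argument, which gives $0.74c$ instead of $2c/3$ at $v=0$. The second boundary was found numerically.

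The difficulty is that the contact changes the density and velocity of the gas in a region that grows without limit. The boundary conditions for the stationary problem are therefore not known in advance. For conservative obstacles, whose stationary flows are well understood [9,10], this is handled by matching to Whitham modulation theory [11,12].

In this work we derive the boundary conditions from the Lax pair [13], with no assumption about the waves that the contact emits. The argument uses the rotation number and Lyapunov exponent in the manner of Johnson and Moser [14]. It is related to the admissibility conditions of Lenells and Fokas for half-line problems with decaying data [15]. We then solve the matching problem for every $v>0$. This replaces the estimate of Ref. [8] by an exact formula, shows that its subsonic Zeno regime cannot be stationary for a point contact, and extends the phase diagram to supersonic flow.

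## 2 Model

We set $\hbar=m=gn=1$ and measure densities in units of the initial density $n$. Velocities and dissipation strengths are then in units of $c$. The unit $gn\xi$ of Ref. [8] equals $c/\sqrt2$. In the frame of the contacts,

$$i\partial_t\phi=-\tfrac12\partial_x^2\phi+|\phi|^2\phi-i\sum_\nu\sigma_\nu\delta(x-x_\nu)\phi,\qquad \phi(x,0)=e^{ivx},\tag{1}$$

with $v\ge0$ and finitely many $\sigma_\nu>0$. This is the mean-field equation for local loss. For noisy contacts it follows from the factorization of the noise average that was introduced and tested in Ref. [8]. All our results are statements about Eq. (1).

Let the contacts lie in $|x|<X$. We consider global solutions for which $\phi$ and $\partial_x\phi$ are bounded on finite time intervals. For $|x|\ge X$ we take them to be classical for $t>0$, with $\phi$ and $\partial_x\phi$ continuous up to $t=0$. The initial condition is needed only for $|x|\ge X$, and the way the contacts are switched on plays no role.

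A stationary solution has the form $\Phi(x)e^{-i\mu t}$, and we assign $\mu=0$ to $\Phi\equiv0$. Write $\rho=|\Phi|^2$. Between contacts, the current and the momentum flux,

$$j=\mathrm{Im}(\Phi^*\Phi'),\qquad P=\tfrac12|\Phi'|^2+\mu\rho-\tfrac12\rho^2,$$

are constant, and

$$\rho'^2=4Q(\rho),\qquad\rho''=2Q'(\rho),\qquad Q(\rho)=\rho^3-2\mu\rho^2+2P\rho-j^2.\tag{2}$$

Unbounded orbits of Eq. (2) diverge at finite $x$, so $\Phi$ and $\Phi'$ are bounded. At a contact, $\Phi'$ jumps by $-2i\sigma\Phi$. Hence $\rho$ and $\rho'$ are continuous, while the values of $j$ and $P$ just to its left ($-$) and right ($+$) obey

$$j_--j_+=2\sigma\rho,\qquad P_--P_+=\sigma(j_-+j_+).\tag{3}$$

A *plateau* is a uniform flow with density $c_0^2$ and velocity $u_0$. It has

$$\mu=c_0^2+\tfrac12u_0^2,\quad j=c_0^2u_0,\quad P=c_0^2u_0^2+\tfrac12c_0^4,\quad Q=(\rho-c_0^2)^2(\rho-u_0^2).\tag{4}$$

We say that $\phi$ *settles* on $\Phi$ if, along some sequence $T_N\to\infty$ and for every $L$,

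$$\frac1{T_N}\int_0^{T_N}\!D_L^2\,dt\to0,\qquad D_L(t)=\min_\theta\sup_{|x|\le L}\big(|\phi-e^{i\theta}\Phi|+|\partial_x\phi-e^{i\theta}\Phi'|\big).\tag{5}$$

This is weaker than local convergence. It allows any drift of the global phase, as well as disturbances that become rare.

## 3 Selection of stationary states and the static contact

Equation (1) has many stationary solutions, but the undisturbed gas is compatible with few of them. We state the restriction for the right side of the contacts, allowing either sign of $v$. For the left side, the signs of $v$, $j$ and $u_0$ are reversed.

**Proposition.** *Suppose that $\phi$ settles on $\Phi$, and put $a=1-v/2$. If $v<2$, then $\mu>0$. If $\mu>0$, then at least one of the following holds for $x\ge X$.*

- ***(a)*** *$\Phi$ approaches a plateau with $|u_0|\le c_0$, $\;u_0-2c_0=v-2$ and $u_0\ge-2-v$.*
- ***(b)*** *$v\le-1$, and for some $0\le\epsilon\le|v|-1$ the zeros of $Q$ are $(1-\epsilon)^2$, $(1+\epsilon)^2$ and $v^2$. Moreover $\mu=1+\epsilon^2+v^2/2$ and $j=v(1-\epsilon^2)$.*
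- ***(c)*** *$\Phi$ approaches a plateau with $u_0\ge c_0$. If $u_0>c_0$, the density is constant. If $a>0$, then $c_0^2\ge2a^2+au_0$.*

The proof is in Appendix A. Case (a) is the conservation of a Riemann invariant, as expected from hydrodynamics. Case (b) is a standing wave in an incoming supersonic flow, and case (c) is a sonic or supersonic outflow.

The left side always has $-v<2$, so $\mu>0$. We call a stationary solution *admissible* if $\mu>0$ and each side is of type (a), (b) or (c). The field can settle only on an admissible state.

We label the outer regions by $l$ and $r$. The total loss rate is $\Gamma=j_l-j_r=2\sum_\nu\sigma_\nu\rho(x_\nu)$.

**Theorem 1.** *Let $0\le v\le1$, with any number of contacts. Every admissible state approaches plateaus on both sides, with*

$$c_l=\frac{2+v+p}3,\quad u_l=\frac{2+v-2p}3,\quad c_r=\frac{2-v+q}3,\quad u_r=\frac{2q-2+v}3.\tag{6}$$

*Here $p=z-y$, $q=z+y$ and $y=v/z$ for some $z\in[\sqrt v,1]$, with $y=0$ if $v=0$. The loss rate is*

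$$\Gamma=\tfrac4{27}(1-z)\big[(z+2)^2-3y^2(2z+1)\big]\;\le\;\Gamma_c=\tfrac8{27}(1-\sqrt v)^2(2+4\sqrt v+3v).\tag{7}$$

The proof is in Appendix B. Equality holds at $z=\sqrt v$, where the upstream flow is sonic.

For a single contact at $v=0$ the two plateaus are mirror images, with inflow speed $w\le2/3$ and sound speed $c_0=1-w/2$. The uniform state has $w=\sigma$, which recovers the threshold $2/3$ of Ref. [5]. Since $Q_l=Q_r$, a grey soliton can also rest at or near the contact [7]. The centred soliton, with $w=c_0^2/\sigma$, is the Zeno state. As we show next, it relies on this degeneracy.

## 4 Point contact in a moving condensate

We now take one contact at $x=0$ and $v>0$, and write $\rho_c=\rho(0)$.

**Theorem 2.** *For $0<v\le1$ an admissible state exists if and only if*

$$\sigma\le\sigma_c(v)=\frac{4(1-\sqrt v)^2}{6-4\sqrt v+v}.\tag{8}$$

*It is unique up to a phase. Its plateaus and loss rate are given by Eqs. (6) and (7), where $z$ is the unique solution in $[\sqrt v,1)$ of*

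$$\sigma=\frac{2(1-z)\big[z(4-z)-y^2(2z+1)\big]}{3z(4-z)+y^2(1-z)^2}.\tag{9}$$

*Its density increases strictly with $x$, and $\Gamma$ increases strictly with $\sigma$. For $\sigma>\sigma_c$ the field does not settle on any stationary state.*

The proof is in Appendix B.

### 4.1 Linear-response regime

With $\kappa_{l,r}^2=c_{l,r}^2-u_{l,r}^2$, the density of this state is

$$\rho(x)=\begin{cases}c_l^2+\kappa_l^2/\sinh^2[\kappa_l(d_l-x)],&x<0,\\[2pt] c_r^2-\kappa_r^2/\cosh^2[\kappa_r(x+d_r)],&x>0.\end{cases}\tag{10}$$

The offsets $d_{l,r}>0$ are fixed by $\rho_c=\Gamma/2\sigma$. At $\sigma=\sigma_c$ the upper line becomes $c_l^2+(d_l-x)^{-2}$.

In dispersionless hydrodynamics, the plateaus join the undisturbed gas through two rarefaction fans, located at $v-1\le x/t\le-p$ and $q\le x/t\le v+1$. The branch ends when the upstream fan touches the contact. The sonic criterion proposed in Ref. [8] is therefore exact, and Eq. (8) is its exact evaluation.

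The threshold is singular at small velocity, $\sigma_c=\frac23-\frac89\sqrt v+O(v)$, and it vanishes quadratically at $v=1$.

### 4.2 Absence of a stationary Zeno regime

For $v>0$ the difference $Q_l-Q_r$ is a non-constant linear function of $\rho$. Continuity of $\rho'$ forces it to vanish at $\rho_c$, and its only zero lies between the two plateau densities. No dip can form, and no stationary branch has $d\Gamma/d\sigma<0$.

At $v=0.2$, Eq. (8) gives $\sigma_c\approx0.277$. The linear-response example of Ref. [8] at this velocity has $\sigma\approx0.14$, below the threshold. Its Zeno example has $\sigma\approx0.49$, where Eq. (1) cannot settle.

A heuristic estimate suggests why that example can look stationary. For $\sigma\to\infty$ the contact acts as a wall, and the two sides acquire chemical potentials $(1\pm v/2)^2$. Their relative phase then winds with period $\pi/v$. This is about $16$ at $v=0.2$, longer than the averaging window $10\le t\le20$ of Ref. [8]. We therefore interpret the moving Zeno regime as the slow end of the soliton-emission regime. Only its non-stationarity is proved here.

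### 4.3 Supersonic regime

**Theorem 3.** *For $v>1$ there is at most one admissible state, up to a phase. It is determined by the unique $\epsilon\in(0,1)$ with*

$$2\sigma=v\,\frac{1+\epsilon}{1-\epsilon}-\sqrt{v^2+4\epsilon}.\tag{11}$$

*Upstream, the density oscillates between $(1-\epsilon)^2$ and $(1+\epsilon)^2$, with a minimum at the contact. Downstream it equals $(1-\epsilon)^2$, and $\Gamma=2\sigma(1-\epsilon)^2$.*

*For $v\ge2$ this state is admissible for every $\sigma$. For $1<v<2$ it is admissible if and only if $\epsilon\le\epsilon_*$, where $\epsilon_*$ is the unique root in $(0,v-1)$ of*

$$(1-\epsilon_*)^2=2a^2+a\sqrt{v^2+4\epsilon_*},\qquad a=1-v/2.\tag{12}$$

The proof is in Appendix C. For $v\ge2$ the loss rate rises as $2\sigma$ at weak dissipation and falls as $2v^2/\sigma$ at strong dissipation, so the Zeno effect reappears on a stationary branch. The complete classification is as follows.

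| Velocity | Admissible state exists for | Density profile |
|---|---|---|
| $0<v<1$ | $\sigma\le\sigma_c$, Eq. (8) | monotonic step |
| $v=1$ | no $\sigma>0$ | none |
| $1<v<2$ | $\sigma$ up to Eq. (11) at $\epsilon_*$ | standing wave upstream |
| $v\ge2$ | all $\sigma$ | standing wave upstream |

## 5 Dividing the current with two contacts

Consider a gas at rest with contacts $\sigma_l$ and $\sigma_r$ at $x=\mp r/2$, and put $\sigma_\pm=\sigma_r\pm\sigma_l$. Ref. [8] found numerically that, at weak noise, the current $j_m$ between them depends only on $\sigma_-$. This is a limit of an exact law.

**Theorem 4.** *In every admissible state, at any separation, the same current $J\le8/27$ arrives from both sides. The two contacts have the same density $\rho_c=J/\sigma_+$, and*

$$j_m=\rho_c\,\sigma_-=J\,\frac{\sigma_-}{\sigma_+},\qquad |j_m|\le\frac8{27}\,\frac{|\sigma_-|}{\sigma_+}.\tag{13}$$

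*For every separation and every ratio $\sigma_r/\sigma_l$, the bound is attained by an admissible state at a suitable $\sigma_+$.*

To see this, note that Theorem 1 at $v=0$ gives $j_l=-j_r=J\le8/27$ and $P_l=P_r$. Adding the momentum conditions (3) at the two contacts yields

$$\sigma_l(J+j_m)+\sigma_r(j_m-J)=0,$$

so $j_m=J\sigma_-/\sigma_+$. The current conditions (3) then give the density $J/\sigma_+$ at each contact. States that attain the bound are constructed in Appendix D.

The argument does not use the profile between the contacts. It therefore also covers states with solitons trapped there.

## 6 Experimental signatures and perspectives

Three predictions can be tested in the setup proposed in Ref. [8]:

1. A drift of one percent of the sound speed lowers the threshold (8) by about 13%.
2. A density dip at a slowly moving point contact cannot be stationary.
3. The fraction $j_m/J$ in a stationary two-contact device is fixed by $\sigma_r/\sigma_l$ alone.

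A contact of finite width may pin a soliton at small $v$. Theorem 1 still applies in that case, since its proof works for any compactly supported absorber. In particular, no such absorber can exceed the stationary loss rate $\Gamma_c$.

We have proved where settling is impossible and, elsewhere, which single-contact state is the only possible limit. We have not proved that this state is stable or that the field converges to it. These questions remain open, as do the soliton emission rate above threshold and the corrections to the factorized noise average.

## Appendix A: Proof of the selection rule

For $x\ge X$, Eq. (1) is the compatibility condition of [13]

$$\partial_x\Psi=\begin{pmatrix}i\lambda&\phi\\ \phi^*&-i\lambda\end{pmatrix}\Psi,\qquad \partial_t\Psi=V\Psi,\quad V=\begin{pmatrix}-ih&b\\ \tilde b&ih\end{pmatrix},\tag{14}$$

where $h=\lambda^2+\frac12|\phi|^2$, $\;b=-\lambda\phi+\frac i2\partial_x\phi$ and $\tilde b=-\lambda\phi^*-\frac i2\partial_x\phi^*$.

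**Step 1: the decaying solution.** Choose the global phase so that $\phi(X,0)=1$. Put $\zeta=\lambda-v/2$ and $k=\sqrt{\zeta^2-1}$, with $\mathrm{Im}\,k>0$ for $\mathrm{Im}\,\lambda>0$. Let $\Psi$ solve Eq. (14) with

$$\Psi(x,0)=e^{ik(x-X)}\big(e^{iv(x-X)/2},\;s_0\,e^{-iv(x-X)/2}\big)^{T},\qquad s_0=i(k-\zeta).$$

On the real axis, $|s_0|=1$ in the gap $(\alpha,\beta)=(v/2-1,\,v/2+1)$, and $|s_0|<1$ outside its closure. The function $s_0$ is analytic across the gap.

Let $\mathrm{Im}\,\lambda>0$. Since $V$ is bounded on finite time intervals, $\Psi$ stays square integrable in $x$. The $x$-equation then gives

$$|\Psi_1|^2-|\Psi_2|^2=2\,\mathrm{Im}\,\lambda\int_x^\infty|\Psi|^2\,dx'.\tag{15}$$

Thus $s=\Psi_2/\Psi_1$, evaluated at $x=X$, satisfies $|s|<1$. The vector $\Psi(X,t)$ is nonzero and continuous in $\lambda$ up to the real axis, so $\Psi_1\ne0$ and $|s|\le1$ there too. The $t$-equation gives

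$$\Psi_1(X,T)=e^{-iT\Omega_T},\qquad \Omega_T(\lambda)=\frac1T\int_0^T(h+ibs)\,dt.$$

The function $\Omega_T$ is analytic in the upper half-plane and continuous up to the real axis.

**Step 2: two sign conditions.** For real $\lambda$, the $t$-equation conserves $|\Psi_1|^2-|\Psi_2|^2$. Outside $[\alpha,\beta]$ this implies

$$\mathrm{Im}\,\Omega_T\ge\frac1{2T}\ln(1-|s_0|^2).\tag{16}$$

For real $\lambda$, the $t$-equation is also invariant under $(\Psi_1,\Psi_2)\to(\Psi_2^*,\Psi_1^*)$. In the gap we therefore have $\Psi_2=s_0\Psi_1^*$ at $x=X$ for all times, so that $s(T)=s_0\exp(2iT\,\mathrm{Re}\,\Omega_T)$.

Now $\ln|s|$ vanishes on the gap and is negative above it. By the Cauchy–Riemann equations, $\arg s$ is nondecreasing along the gap. Hence

$$\mathrm{Re}\,\Omega_T+\frac{\arg s_0}{2T}\quad\text{is nondecreasing on }(\alpha,\beta).\tag{17}$$

**Step 3: the long-time limit.** For $\mathrm{Im}\,\lambda>0$, the $x$-equation with potential $\Phi$ has exactly one square-integrable solution $\tilde\Psi$, up to a factor. This is the limit-point property of Dirac systems [16]. Let $s_\Phi$ be its component ratio at $X$.

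At a fixed time, normalize $\Psi_1(X)=\tilde\Psi_1(X)=1$. By Eq. (15), both solutions have squared norm at most $1/(2\,\mathrm{Im}\,\lambda)$. Their Wronskian $W=\Psi_1\tilde\Psi_2-\Psi_2\tilde\Psi_1$ satisfies

$$W(X)=s_\Phi-s,\qquad |W|\le|\Psi||\tilde\Psi|,\qquad|\partial_xW|\le|\phi-\Phi|\,|\Psi||\tilde\Psi|.$$

Integrating from $X$ to $x$ and averaging over $x\in[X,L]$ gives

$$|s-s_\Phi|\le\frac1{2\,\mathrm{Im}\,\lambda}\Big(\frac1{L-X}+\sup_{[X,L]}|\phi-\Phi|\Big).$$

Let $\Omega$ be the value of $h+ibs$ for $\Phi$. It does not depend on the global phase of $\Phi$. Therefore

$$|h+ibs-\Omega|\le C\Big(D_L+D_L^2+\frac1{L-X}\Big),$$

with $C$ independent of $t$ and $L$. By Eq. (5), $\Omega_{T_N}\to\Omega$ pointwise in the upper half-plane.

Because $|s|\le1$, the $\Omega_{T_N}$ are uniformly bounded on bounded sets, so $\Omega$ is analytic. The boundary values also converge as distributions. Indeed, Stokes' theorem turns the pairing with a test function into an area integral over the upper half-plane, to which dominated convergence applies. Equations (16) and (17) thus give:

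- **(I)** $\mathrm{Im}\,\Omega\ge0$ on the real axis outside $[\alpha,\beta]$.
- **(II)** $\mathrm{Re}\,\Omega$ is nondecreasing on $(\alpha,\beta)$.

To compute $\Omega$, apply the $t$-equation to the solution $\Phi e^{-i\mu t}$. By uniqueness of the decaying solution, its ratio is $e^{i\mu t}s_\Phi$. Hence $(1,s_\Phi)^T$ is an eigenvector of $V+\frac{i\mu}2\mathrm{diag}(1,-1)$ with eigenvalue $-i(\Omega-\mu/2)$. Taking the determinant,

$$\Omega=\frac\mu2+\sqrt R,\qquad R(\lambda)=\lambda^4-\mu\lambda^2-j\lambda+\frac{\mu^2-2P}4.\tag{18}$$

The branch is $\sqrt R\sim\lambda^2$, since $|s_\Phi|<1$.

**Step 4: the zeros of $R$.** Since $\sqrt R$ is analytic, non-real zeros of $R$ must be double. The four zeros sum to zero. So either $R=(\lambda^2-\mu/2)^2$ with $\mu<0$, or all zeros are real and $\mu=\frac12\sum\lambda_i^2$. In particular, $\mu\le0$ forces $\Omega=\lambda^2$. Condition (II) then requires $\alpha\ge0$, that is, $v\ge2$.

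Now let $\mu>0$ and order the zeros as $\lambda_1\le\dots\le\lambda_4$. The polynomial $Q$ is the resolvent cubic of $R$, so its zeros are $(\lambda_1+\lambda_i)^2$ for $i=2,3,4$. Let $\lambda_*$ be the point where $R$ is maximal on $[\lambda_2,\lambda_3]$.

The boundary value of $\sqrt R$ is negative imaginary on $(\lambda_1,\lambda_2)$. It is real and strictly decreasing on $(-\infty,\lambda_1)$ and on $(\lambda_2,\lambda_*)$. Conditions (I) and (II) therefore imply

$$(\lambda_1,\lambda_2)\subset[\alpha,\beta],\qquad\lambda_1\le\alpha,\qquad(\lambda_2,\lambda_*)\cap(\alpha,\beta)=\emptyset.$$

A plateau has $R=(\lambda+u_0/2)^2[(\lambda-u_0/2)^2-c_0^2]$. There are three possibilities.

1. *$\lambda_1<\lambda_2=\lambda_3$.* Then $R$ has the plateau form with $|u_0|\le c_0$. Also $\lambda_1=u_0/2-c_0=\alpha$ and $\lambda_2=-u_0/2\le\beta$. This is (a).
2. *$\lambda_1<\lambda_2<\lambda_3$.* Then $\lambda_1=\alpha$ and $\lambda_2=\beta$. The other zeros are $-v/2\mp\epsilon$, and their ordering requires $0\le\epsilon\le-v-1$. Expanding $R$ gives (b).
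3. *$\lambda_1=\lambda_2$.* Then $R$ has the plateau form with $u_0\ge c_0$, and $\lambda_*\le\alpha=-a$. Here $\lambda_*$ is the nonpositive root of $2\lambda^2-u_0\lambda-c_0^2$. For $a>0$ the inequality is equivalent to $c_0^2\ge2a^2+au_0$. This is (c).

In cases 1 and 3, $Q$ has the form (4), and every orbit of Eq. (2) that is bounded on the half-line tends to $c_0^2$. For $u_0>c_0$ the only such orbit is the constant one. ∎

## Appendix B: Subsonic flow

We first record two bounds on the outward current, valid for $a>0$. In case (a), $c_0=a+u_0/2$, and maximizing $-c_0^2u_0$ bounds the inflow. In case (c), $u_0^2\ge c_0^2\ge2a^2+au_0$ implies $u_0\ge c_0\ge2a$. Thus

$$\text{(a):}\quad-j\le(2a/3)^3,\qquad\qquad\text{(c):}\quad j\ge(2a)^3.\tag{19}$$

Note also that $\Gamma=0$ forces $\Phi$ to vanish at the contacts, and hence $j\equiv0$.

**Proof of Theorem 1.** Case (b) can occur only upstream, with $v=1$ and $\epsilon=0$, where it coincides with (a). The values $a=1\pm v/2$ on the two sides differ by at most a factor of three. If either side were of type (c), Eq. (19) would give $\Gamma\le0$ with $j\not\equiv0$, which is impossible. So both sides are of type (a).

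Put $p=c_l-u_l\ge0$, $q=c_r+u_r\ge0$, $A=2+v$ and $B=2-v$. Condition (a) gives Eq. (6), and Eq. (4) gives

$$\mu=\frac{A^2}6+\frac{p^2}3=\frac{B^2}6+\frac{q^2}3.\tag{20}$$

Hence $q^2-p^2=4v$. With $z=(p+q)/2$ this is the stated parametrization, and $p\ge0$ means $z\ge\sqrt v$. The fluxes are

$$27j_l=A^3-3Ap^2-2p^3,\qquad27j_r=-B^3+3Bq^2+2q^3,$$

$$54P_l=A^4+4Ap^3+3p^4,\qquad54P_r=B^4+4Bq^3+3q^4.$$

Subtracting the currents gives the expression for $\Gamma$ in Eq. (7). Differentiating along the family gives

$$\frac{dj_l}{d\mu}=-c_l,\qquad\frac{dj_r}{d\mu}=c_r,\qquad\frac{dP_l}{d\mu}=c_l\,p,\qquad\frac{dP_r}{d\mu}=c_r\,q.\tag{21}$$

Since $\mu$ increases strictly with $z$, the loss rate decreases strictly with $z$. It vanishes at $z=1$, so $\Gamma\ge0$ requires $z\le1$. Its maximum, at $z=y=\sqrt v$, is $\Gamma_c$. ∎

**Proof of Theorem 2.** The value $z=1$ would give $\Gamma=0$ with $j=v\ne0$. Hence $0<y\le z<1$, which already excludes $v=1$. Substituting $v=yz$ in the fluxes gives

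$$27(j_l+j_r)=2y(z+2)\big[3z(4-z)+y^2(1-z)^2\big],$$

$$27(P_l-P_r)=4y(z+2)(1-z)\big[z(4-z)-y^2(2z+1)\big].$$

Both expressions are positive, since the last bracket is at least $2z(1-z)(z+2)$. By Eq. (3) their ratio is $\sigma$, which is Eq. (9).

Equation (21) gives

$$(j_l+j_r)\frac{d\sigma}{d\mu}=c_l\,p-c_r\,q-\sigma(c_r-c_l)<0,$$

because $q>p\ge0$ and $c_r-c_l=2y(1-z)/3>0$. So $\sigma$ decreases strictly with $z$, as does $\Gamma$, and it tends to zero as $z\to1$. Its maximum, at $y=z=\sqrt v$, is

$$\frac{4(1-z)^2(z+2)}{(z+2)(z^2-4z+6)}=\sigma_c(v).$$

This proves that Eq. (8) is necessary, that $z$ is unique, and that $\Gamma$ increases with $\sigma$.

It remains to construct the state. The linear function

$$Q_l-Q_r=2(P_l-P_r)\rho-(j_l^2-j_r^2)$$

vanishes only at $\rho_c=\Gamma/2\sigma$. Since both plateaus have the same $\mu$, we have $u_r^2<u_l^2\le c_l^2<c_r^2$. By Eq. (4), $Q_l-Q_r$ is then negative at $c_l^2$ and positive at $c_r^2$. Thus $c_l^2<\rho_c<c_r^2$.

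The only orbit through $\rho_c$ that is bounded as $x\to-\infty$ is the upper line of Eq. (10), and it has $\rho'(0)>0$. Continuity of $\rho'$ then selects the lower line for $x>0$.

Define the phase of $\Phi$ by integrating $j/\rho$. Then $\Phi'/\Phi=\rho'/2\rho+ij/\rho$ jumps by $-i\Gamma/\rho_c=-2i\sigma$, as required. Finally, $|u_{l,r}|\le c_{l,r}\le1$, so all inequalities in (a) hold on both sides. ∎

## Appendix C: Supersonic flow

Let $v>1$ and $a=1-v/2<1/2$. The downstream side cannot be of type (b).

**The downstream side is a uniform supersonic flow.** An upstream side of type (c) would carry away more than the downstream side can supply, by Eq. (19). So the upstream side is of type (a) or (b). In the first case $\mu\ge(2+v)^2/6$, and in the second $\mu\ge1+v^2/2$. Either way $\mu>3/2$.

A downstream side of type (a) would have $c_r\le2a<1$, and hence $\mu<3/2$. So the downstream side is of type (c). Moreover $c_r>0$, since otherwise $\Phi\equiv0$. It follows that $j_l>j_r>0$.

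The zeros of $Q_l$ are nonnegative, with sum $2\mu$ and product $j_l^2$. Hence $j_l\le(2\mu/3)^{3/2}$. A sonic downstream plateau would carry exactly this maximal current, so $u_r>c_r$. The density is therefore constant for $x>0$, which gives $\rho_c=c_r^2$ and $Q_l(\rho_c)=0$.

**The upstream side is of type (b).** Suppose it were of type (a). Then $0<u_l\le2a$, and $\rho_c$ is either $c_l^2$ or $u_l^2$.

- If $\rho_c=c_l^2$, equality of $\mu$ gives $u_r=u_l\le c_r$, a contradiction.
- If $\rho_c=u_l^2$, then $c_r^2\le4a^2$. This contradicts $c_r^2\ge2a^2+au_r>4a^2$.

**Matching.** We now have $j_l=v(1-\epsilon^2)>0$, so $\epsilon<1$. Boundedness requires $\rho_c=(1\pm\epsilon)^2$, and equality of $\mu$ gives $u_r^2=v^2\mp4\epsilon$. For the upper sign,

$$j_r^2-j_l^2=4\epsilon(1+\epsilon)^2\big[v^2-(1+\epsilon)^2\big]\ge0,$$

which is excluded. For the lower sign, $2\sigma=(j_l-j_r)/\rho_c$ is Eq. (11). Its right side increases strictly from $0$ to $\infty$ on $0<\epsilon<1$. The corresponding solution has

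$$\rho=(1-\epsilon)^2+4\epsilon\,\mathrm{sn}^2\big(Kx\,\big|\,4\epsilon/K^2\big),\qquad K^2=v^2-(1-\epsilon)^2,$$

for $x<0$, and it satisfies all matching conditions.

The remaining admissibility conditions are $\epsilon\le v-1$ and, if $v<2$,

$$(1-\epsilon)^2\ge2a^2+a\sqrt{v^2+4\epsilon}.$$

For $v\ge2$ they impose nothing. For $1<v<2$, the left side of this inequality decreases with $\epsilon$ and the right side increases. The inequality is strict at $\epsilon=0$ and fails at $\epsilon=v-1$. It therefore holds exactly for $\epsilon\le\epsilon_*<v-1$. ∎

## Appendix D: Two-contact states with maximal current

Fix $\eta=\sigma_-/\sigma_+\in(-1,1)$. Take sonic outer plateaus, so that $J=8/27$, $\mu=2/3$ and $Q_l=Q_r=(\rho-4/9)^3$. For $\delta>0$ set

$$\rho_c=\tfrac49+\delta,\qquad\sigma_{l,r}=\frac{J(1\mp\eta)}{2\rho_c},\qquad j_m=\eta J.$$

Outside the contacts take $\rho=\frac49+(|x|-r/2+\delta^{-1/2})^{-2}$. Between them, Eq. (3) gives

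$$Q_m(\rho_c+\tau)=(\delta+\tau)^3-M\tau,\qquad M=\frac{J^2(1-\eta^2)}{\rho_c}.$$

This cubic has two simple positive zeros exactly when $M>27\delta^2/4$, which defines an interval $0<\delta<\delta_*$.

Let the density rise from $\rho_c$ to the first zero $\rho_c+\tau_1$ and then fall symmetrically. Since $Q_m(\rho_c)=\delta^3=Q_l(\rho_c)$, the slope $\rho'$ is continuous at both contacts. We obtain an admissible state with separation

$$r=\int_0^{\tau_1}\frac{d\tau}{\sqrt{(\delta+\tau)^3-M\tau}}.$$

This is a continuous function of $\delta$. It tends to zero as $\delta\to0$, where $r\simeq2\delta^{3/2}/M$. It diverges as $\delta\to\delta_*$, where the two zeros merge. Every separation is therefore realized. ∎
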